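\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem*{NaC}{Notation and Conventions}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\eu}{\chi_{\mathrm{top}}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}

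\title[Anticanonical compactifications]{Fano compactifications of affine homology 3-cells with trivial log canonical divisors and higher second Betti numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
M.\,Nagaoka found the $14$ deformation classes of smooth Fano $3$-folds with second Betti number two in which the complement of a reduced anticanonical divisor can be contractible. We remove the restriction on the Betti number and show that exactly $47$ of the $105$ classes have this property. When the second Betti number is at least three, we determine the individual Fano $3$-folds which occur, and we prove that every acyclic complement is isomorphic to $\A^3$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}

All varieties are defined over $\C$. The study of compactifications of $\A^n$ goes back to a problem of F.\,Hirzebruch \cite{Hi}. The smooth projective compactifications of $\A^3$ with $B_2=1$ are Fano 3-folds, and their classification was finished by M.\,Furushima \cite{Fur}. T.\,Kishimoto \cite{Ki} extended it to contractible affine 3-folds. He also classified the compactifications of contractible affine 3-folds into Fano 3-folds with $B_2=2$ whose log canonical divisors are not nef.

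The next case, that of a trivial log canonical divisor, was studied by M.\,Nagaoka. Recall that an \emph{affine homology 3-cell} is a smooth affine 3-fold $U$ with $H_i(U,\Z)=0$ for all $i>0$. We call $(V,D,U)$ \emph{a triplet with} $(\dagger)$ if $V$ is a smooth Fano 3-fold, $D$ is a reduced divisor, $U=V\setminus D$ is an affine homology 3-cell, and
\[
(\dagger)\colon\quad K_V+D\sim 0 .
\]
By \cite[Theorem 1.1]{Na1}, the triplets with $(\dagger)$ such that $B_2(V)=2$ and $U$ is contractible occur in exactly $14$ deformation classes. In \cite{Na2}, Nagaoka classified the triplets whose ambient spaces are blow-ups of $\P^3$ along a curve, and found one with $U\not\cong\A^3$. For $B_2\geq3$, Z.\,Huang and P.\,Montero \cite{HM} determined the equivariant Fano compactifications of the vector group, but the boundary divisors of these never satisfy $(\dagger)$. This leaves the following problem.

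\begin{prob}\label{prob}
Determine the varieties $V$ and $U$ which occur in triplets $(V,D,U)$ with $(\dagger)$ and $B_2(V)\geq 3$.
\end{prob}

Our main result solves Problem \ref{prob}. The numbers refer to the list of Mori and Mukai.

\begin{thm}\label{thm:main}
Let $V$ be a smooth Fano 3-fold with $B_2(V)\geq3$.
\begin{enumerate}
\item[\textup{(1)}] There is a triplet $(V,D,U)$ with $(\dagger)$ if and only if one of the following holds.
\begin{enumerate}
\item[\textup{(A)}] $V$ is any member of one of the $30$ classes
\begin{center}
\textup{3-12, 3-13, 3-15 to 3-26, 3-28 to 3-31, 4-3 to 4-12, 5-2, 5-3.}
\end{center}
\item[\textup{(B)}] $V$ is of No.\,\textup{3-8}, that is, the blow-up of $\P^1\times\P^2$ along the graph of a morphism $\phi\colon\Delta\to\P^1$ of degree $4$ from a smooth conic $\Delta\subset\P^2$, and $\phi$ is totally ramified at some point.
\item[\textup{(C)}] $V$ is of No.\,\textup{3-10}, that is, the blow-up of $\Q^3$ along two disjoint conics, and the conic bundle $V\to\P^1\times\P^1$ has a non-reduced fiber.
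\end{enumerate}
\item[\textup{(2)}] For every triplet $(V,D,U)$ with $(\dagger)$, we have $U\cong\A^3$.
\end{enumerate}
\end{thm}

When $B_2=1$, the condition $(\dagger)$ forces the Fano index to be one, and a contractible $U$ occurs exactly in the class No.\,1-10 by \cite{Fur} and \cite[Corollary 2.1]{Ki}. Combining this with \cite{Na1} and Theorem \ref{thm:main}, we obtain the list for all Betti numbers.

\begin{cor}
Exactly $47$ of the $105$ deformation classes of smooth Fano 3-folds have a member containing a contractible affine 3-fold as the complement of a reduced anticanonical divisor. The numbers of such classes with $B_2=1,2,3,4,5$ are $1,14,20,10,2$ respectively, and there are none with $B_2\geq6$.
\end{cor}

\begin{rem}
The $32$ classes in Theorem \ref{thm:main} are those with $3\leq B_2\leq5$ and $B_3=0$ other than Nos.\,3-5, 3-27, 4-13 and 5-1. General members of Nos.\,3-8 and 3-10 do not satisfy (B) and (C). Theorem \ref{thm:main} (2) fails for $B_2=2$ by \cite[Example 1.1]{Na2}. We do not decide here which members of Nagaoka's $14$ classes occur.
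\end{rem}

The article is organized as follows. In \S\ref{sec:pre}, we collect facts on Fano 3-folds, on homology groups and on $\A^3$. In \S\ref{sec:bd}, we study the boundary divisors. Most Fano 3-folds with $B_2\geq3$ are conic bundles with rational sections, which we call split. For these we attach to $D$ an anticanonical curve on the base and show that its first Betti number vanishes. In \S\ref{sec:const}, we prove the ``if'' part of Theorem \ref{thm:main} (1) by means of affine modifications, which were also used in \cite{Ki,Na1}. The rest of the theorem is proved in \S\ref{sec:split} for split Fano 3-folds and in \S\ref{sec:nonsplit} for the others.

\begin{NaC}
Fano 3-folds are smooth. We write No.\,$\rho$-$n$ for the $n$-th class with $B_2=\rho$ in \cite{MM1}, where No.\,4-13 is the class added in the erratum. We also use the following symbols.
\begin{itemize}
\item $B_i(X)$, $\eu(X)$: the Betti numbers and the Euler number. Homology groups have coefficients in $\Z$.
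\item $[X]\in\Z[\xi,\eta]$: the Hodge--Deligne polynomial, and $\LL=[\A^1]=\xi\eta$.
\item $q(X)$: the irregularity of a resolution of a projective surface $X$.
\item $\Q^3$: the smooth quadric 3-fold. $V_7$: the blow-up of $\P^3$ at a point.
\item $S_d$: a smooth del Pezzo surface of degree $d$.
\item $\F_n$: the Hirzebruch surface. $e$: the $(-1)$-curve of $\F_1$.
\end{itemize}
\end{NaC}

\section{Preliminaries}\label{sec:pre}

\subsection{Fano 3-folds with $B_2\geq3$}

\begin{defi}
A Fano 3-fold $V$ is \emph{split} if it is the blow-up of a $\P^1$-bundle over $S\in\{\P^2,\F_0,\F_1\}$ along $k\geq0$ smooth irreducible curves which map isomorphically onto pairwise disjoint curves $\Delta_1,\dots,\Delta_k\subset S$. We write $\pi\colon V\to S$ for the conic bundle.
\end{defi}

Each $\pi^{-1}(\Delta_j)$ has two components $E_j$ and $E_j'$. If we contract either one of them for every $j$, we obtain a $\P^1$-bundle. The following is read off from the classification.

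\begin{thm}[\cite{MM1,MM2}, see also \cite{Ma}]\label{thm:MM}
A Fano 3-fold $V$ with $B_2\geq3$ satisfies one of the following.
\begin{enumerate}
\item[\textup{(1)}] $V$ is split.
\item[\textup{(2)}] $V$ is of No.\,\textup{3-1, 3-2, 3-4, 3-6} or \textup{3-10}. It is an extremal conic bundle over $\F_0$ whose discriminant has bidegree $(4,4)$, $(2,5)$, $(2,4)$, $(2,3)$, $(2,2)$, and $h^{1,2}(V)=8,3,2,1,0$ respectively.
\item[\textup{(3)}] $V$ is of No.\,\textup{3-18}, the blow-up of $\P^3$ along a line and a conic which are disjoint.
\item[\textup{(4)}] $V\cong\P^1\times S_d$ with $d\leq5$.
\end{enumerate}
\end{thm}

More precisely, Nos.\,3-25, 3-27, 3-28, 3-30 and 3-31 are $\P^1$-bundles over $\F_0$ or $\F_1$. The other split classes with $B_2=3$ have $S=\P^2$ and $k=1$. The classes with $B_2=4$ and $5$ are split over $\F_0$ or $\F_1$ with $k=1$ and $2$ respectively.

\subsection{Topologies of varieties}

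The polynomial $[X]$ is additive and multiplicative, and its value at $\xi=\eta=1$ is $\eu(X)$. If $X$ is smooth of dimension $n$ and has the rational homology of a point, then $[X]=\LL^n$.

\begin{lem}\label{lem:curve}
Let $\psi\colon A\to A'$ be a non-constant morphism of smooth affine rational curves. Then $\psi_*\colon H_1(A)\to H_1(A')$ has finite cokernel. If $\psi_*$ is bijective and $H_1(A)\neq0$, then $\psi$ is an isomorphism.
\end{lem}

\begin{proof}
We have $H^1(A,\Z)=\cO(A)^*/\C^*$, and $\psi^*$ is injective on units. If $H_1(A)\neq0$, then the units generate the algebra $\cO(A)$.
\end{proof}

The comparison of Gysin sequences in the next lemma is the method of Kaliman and Zaidenberg \cite[\S3]{KZ}.

\begin{lem}\label{lem:tube}
Let $U$ be an affine homology 3-cell, $\varphi=(s,t)\colon U\to\A^2$ a morphism and $\Sigma=\bigcup\Sigma_i\subset\A^2$ a reduced curve. Put $\Sigma_i^*=\Sigma_i\setminus\Sing\Sigma$ and $U^*=U\setminus\varphi^{-1}(\Sigma)$. Suppose that the schemes $G_i^*=\varphi^{-1}(\Sigma_i^*)$ are smooth surfaces and that $F=\varphi^{-1}(\Sing\Sigma)$ has dimension at most one.
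\begin{enumerate}
\item[\textup{(1)}] The tube maps form a commutative diagram
\[
\begin{CD}
\bigoplus H_1(G_i^*) @>>> H_2(U^*)\\
@VVV @VVV\\
\bigoplus H_1(\Sigma_i^*) @>>> H_2(\A^2\setminus\Sigma).
\end{CD}
\]
The upper map is surjective, and it is bijective if $F=\emptyset$.
\item[\textup{(2)}] Suppose that $\Sigma_1=\{s=0\}$, $\Sigma_2=\{t=0\}$, $\Sigma=\Sigma_1\cup\Sigma_2$, and that $\varphi$ has a rational section. Then $t_*H_1(G_1^*)+s_*H_1(G_2^*)=H_1(\C^*)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $H_2(U\setminus F)=H_2(U)=0$. The assertion follows from the naturality of the Gysin sequence
\[
H_3(U\setminus F)\to\textstyle\bigoplus H_1(G_i^*)\to H_2(U^*)\to H_2(U\setminus F).
\]
(2) The domain of a rational section contains a torus $\{|s|=a,\ |t|=b\}$, which generates $H_2((\C^*)^2)$. Hence the right vertical map is surjective, and we apply (1).
\end{proof}

The lower map is bijective if $\Sigma$ is smooth. If $\Sigma$ consists of $r$ lines through the origin, it is the quotient map $\Z^r\to\Z^r/\Z(1,\dots,1)$.

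\subsection{The characterization of $\A^3$}

The coordinate ring of an affine homology 3-cell is factorial and its units are constant \cite[1.18--1.20]{Fuj2}. Hence Kaliman's theorem takes the following form.

\begin{thm}[\cite{Ka}]\label{thm:Ka}
Suppose that an affine homology 3-cell $U$ contains an open subset isomorphic to $T\times\A^2$, where $T$ is a curve, and that each irreducible component of its complement has at most isolated singularities. Then $U\cong\A^3$.
\end{thm}

An affine morphism of smooth varieties all of whose scheme-theoretic fibers are $\A^1$ is an $\A^1$-bundle \cite{KW}. Such a bundle is trivial over a factorial affine base. Thus we obtain the following.

\begin{cor}\label{cor:Ka}
Let $U$ be an affine homology 3-cell, $(s,t)\colon U\to\A^2$ a morphism and $Z\subset\A^1$ a finite set. Suppose that all fibers over $(\A^1\setminus Z)\times\A^1$ are $\A^1$ and that $s^{-1}(Z)$ is smooth. Then $U\cong\A^3$.
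\end{cor}

\section{Boundary divisors}\label{sec:bd}

In this section, $(V,D,U)$ is a triplet with $(\dagger)$ and $B_2(V)\geq3$.

\subsection{General properties}

\begin{lem}\label{lem:basis}
The components $D_i$ of $D$ form a basis of $\Pic V$, and $h^{1,2}(V)=\sum q(D_i)$.
\end{lem}

\begin{proof}
The first assertion holds since $\Pic U=0$ and $\cO(U)^*=\C^*$. Let $\wt D_i$ be a resolution of $D_i$. Then $[V]-\LL^3-\sum[\wt D_i]$ is a combination of the polynomials of curves and points. Comparing the coefficients of $\xi^2\eta$, we get the second assertion.
\end{proof}

The first assertion holds for any smooth projective compactification of $U$. Suppose that $V$ is a conic bundle carrying a divisor of degree one on the fibers. Since $D$ has degree two on the fibers, Lemma \ref{lem:basis} shows that $D$ has exactly two horizontal components $D_1$ and $D_2$, both of degree one.

\begin{prop}\label{prop:prod}
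$V$ is neither $(\P^1)^3$ \textup{(}No.\,\textup{3-27)} nor $\P^1\times S_d$ with $d\leq5$.
\end{prop}

\begin{proof}
The class $-K_V$ is the sum of a basis, so it is not divisible by two. This excludes $(\P^1)^3$.

If $V=\P^1\times S_d$, then $D=D_1+D_2+\P^1\times B$, where $B$ has $9-d$ components. Write $\cO(D_i)=\cO(1)\boxtimes\cO(A_i)$. Each $A_i$ is zero or moves in a pencil without fixed components, and $A_1\not\sim A_2$. From $A_1+A_2+B\sim-K_{S_d}$ we obtain
\[
0<-K_{S_d}\cdot(A_1+A_2)\leq 2d-9 .
\]
If $d\leq5$, then $d=5$ and some $A_i$ has degree one. But a curve of degree one on $S_5$ does not move.
\end{proof}

\subsection{The split case}\label{sec:bdsplit}

Suppose that $V$ is split. We call $\Delta_j$ \emph{free} if $D$ contains neither $E_j$ nor $E_j'$. Let $l_j$ and $l_j'$ be general fibers of $E_j$ and $E_j'$. We have $D\cdot l_j=D\cdot l_j'=1$.

If $\Delta_j$ is free, then the intersection numbers of $l_j-l_j'$ with $D_1$ and $D_2$ are $\pm1$ and $\mp1$, and those with the other components of $D$ vanish. The classes $l_j-l_j'$ are linearly independent. Hence at most one $\Delta_j$ is free by Lemma \ref{lem:basis}.

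For each $\Delta_j$ which is not free, we contract one of $E_j,E_j'$ which lies in $D$. This does not change $U$. We obtain a conic bundle $\pi\colon V'\to S$ with the anticanonical boundary $D_1+D_2+\pi^*B$, where $B$ is reduced. There are two possibilities.
\begin{itemize}
\item[(I)] No $\Delta_j$ is free. Then $V'$ is a $\P^1$-bundle $X$, and $B$ has $B_2(S)-1$ components. We put $\Delta=\emptyset$.
\item[(II)] One curve $\Delta=\Delta_j$ is free. Then $V'$ is the blow-up of a $\P^1$-bundle $X$ along a section over $\Delta$, which lies in exactly one of the images of $D_1$ and $D_2$. The components of $B$ form a basis of $\Pic S$.
\end{itemize}
Write $X=\P(\mathcal E)$. The image of $D_i$ in $X$ is defined by a section $d_i$ of a twist of $\mathcal E$. By the formula for $K_X$,
\[
\Gamma:=B+\operatorname{div}(d_1\wedge d_2)\in|-K_S| .
\]
The free curve is not contained in $\Gamma$, and all other $\Delta_j$ are. Indeed, if $D$ contains both $E_j$ and $E_j'$, then $\Delta_j\subset B$. If it contains only $E_j$, then $(D_1+D_2)\cdot l_j=2$, so the images of both $D_1$ and $D_2$ contain the image of $E_j$.

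\begin{nota}
We put $W=S\setminus\Gamma$, $U_W=U\cap\pi^{-1}(W)$ and $\Gamma^\circ=\Gamma\cap\pi(U)$. Let $\Gamma_1,\dots,\Gamma_r$ be the components of $\Gamma$ not contained in $B$. We put $\Gamma_i^\circ=\Gamma_i\cap\Gamma^\circ$ and $G_i=U\cap\pi^{-1}(\Gamma_i)$.
\end{nota}

The fiber of $U$ over $p\in W\setminus\Delta$ is $\C^*$. Over $p\in W\cap\Delta$, it is a union of two affine lines meeting at a point. Over $p\in\Gamma^\circ$, it is $\A^1$. The last claim is clear for $p\notin\Delta$. For $p\in\Delta$, the boundary contains one component of $\pi^{-1}(p)$, since otherwise $d_1$ and $d_2$ would be independent at $p$. It has degree one on the other component, so it meets that component only at the node. Therefore
\begin{equation}\label{eq:count}
\LL^3=[U]=(\LL-1)[W]+\LL[\Delta\cap W]+\LL[\Gamma^\circ].
\end{equation}

\begin{prop}\label{prop:Gamma}
The following hold.
\begin{enumerate}
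\item[\textup{(1)}] $B_1(\Gamma)=0$ and $B_3(V)=0$.
\item[\textup{(2)}] Each $\Gamma_i$ is a smooth rational curve, and $G_i\to\Gamma_i^\circ$ is an $\A^1$-bundle.
\item[\textup{(3)}] $\Pic W=0$ and $W\cong T\times\A^1$ for an open subset $T\subset\A^1$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) As $\Gamma$ is connected, $[W]$ is congruent modulo $\LL$ to the Hodge polynomial of $H^1(\Gamma)$, which has degree at most one. By \eqref{eq:count}, this polynomial vanishes. Hence all components of $\Gamma$ are rational. By \eqref{eq:count} again, so is $\Delta$. Thus $B_3(V)=2\sum g(\Delta_j)=0$.

(2) If $\Gamma=\Gamma_i$ as divisors, then $B=0$, so $S=\P^2$ and we are in case (I). Since $B_2(V)\geq3$, some $\Delta_j$ lies in $\Gamma$. Then $\Gamma$ is a smooth cubic, contrary to (1). Hence $p_a(\Gamma_i)=h^0(K_S+\Gamma_i)=h^0(\Gamma_i-\Gamma)=0$. The second assertion follows from the description of the fibers.

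(3) In case (II), the components of $B$ generate $\Pic S$, so $\Pic W=0$.

In case (I), $U_W\to W$ is a $\C^*$-bundle over an affine surface. Its Gysin sequence gives injections $H_i(W)\to H_{i+1}(U_W)$ for $i=1,2$. On the other hand, $U\setminus U_W$ is an $\A^1$-bundle over $\Gamma^\circ$, and $U$ is acyclic. By duality,
\[
H_2(U_W)\cong H^1_c(\Gamma^\circ,\Z),\qquad H_3(U_W)\cong H^0_c(\Gamma^\circ,\Z).
\]
Hence $H_1(W)$ is torsion-free, and so is $H^2(W,\Z)\supset\Pic W$. If $B=0$, then $S=\P^2$ and $\Pic W$ is finite, hence zero. If $B\neq0$, then $H^0_c(\Gamma^\circ,\Z)=0$, so $H_2(W)=0$ and again $\Pic W=0$.

Next we show that $\ol\kappa(W)=-\infty$. If $\Gamma$ is non-reduced, then no positive multiple of $K_S+\Gamma_{\mathrm{red}}$ is effective. If $\Gamma$ is reduced, it is not nodal, because $p_a(\Gamma)=1$ and $B_1(\Gamma)=0$. Then $(S,\Gamma)$ is not log canonical, and the powers of the $2$-form with divisor $-\Gamma$ are not logarithmic. So $\ol\kappa(W)=-\infty$ in both cases.

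By \cite{Fuj1,MS}, $W$ has an $\A^1$-fibration onto a smooth rational curve $T$. Since $\Pic W=0$, the curve $T$ is affine and all fibers are integral. Hence $W\cong T\times\A^1$.
\end{proof}

\section{Construction of examples}\label{sec:const}

In this section, we find a reduced anticanonical divisor with complement $\A^3$ on each $V$ in Theorem \ref{thm:main} (A)--(C).

\subsection{Affine modifications}

\begin{lem}\label{lem:mod}
Let $X$ be a smooth projective 3-fold and $\partial$ a reduced divisor with $X\setminus\partial=\Spec\C[k_1,k_2,h]$. Let $g\in\C[k_1,k_2]$ be irreducible, and let $R$ and $C$ be the closures of $\{g=0\}$ and $\{g=h=0\}$. Suppose that $C$ is smooth and $\partial+R\sim-K_X$. Then the strict transform of $\partial+R$ in the blow-up along $C$ is anticanonical, and its complement is $\A^3$.
\end{lem}

\begin{proof}
The divisor $\partial+R$ has multiplicity one along $C$. The complement of its strict transform is $\Spec\C[k_1,k_2,h/g]$.
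\end{proof}

We mostly take for $X$ a toric 3-fold with a chart $\A^3_{(x,y,z)}$. Each component of $\partial$ corresponds to a ray $-w\in\Z^3$, and the order of the pole of $g$ along it is the weighted degree $\deg_wg$. The closure of $\{xyz=0\}$ and $\partial$ add up to an anticanonical divisor. Hence $\partial+R\sim-K_X$ as soon as
\begin{equation}\label{eq:wt}
\deg_wg=w_1+w_2+w_3\quad\text{for all these }w.
\end{equation}
We use the following charts.

\begin{center}\small
\begin{tabular}{lll}\hline
 & $X$ & the vectors $w$\\\hline
(a)&$\P^1\times\P^2$&$(1,0,0),(0,1,1)$\\
(b)&$V_7$&$(1,1,1),(1,0,0)$\\
(c)&$V_7$, with exceptional divisor $x=0$&$(1,0,0),(-1,1,1)$\\
(d)&the blow-up of $\P^3$ along a line $l$&$(1,1,1),(0,1,1)$\\
(e)&the blow-up of (d) along a fiber over $l$&$(1,1,1),(0,1,1),(0,0,1)$\\
(f)&$(\P^1)^3$&$(1,0,0),(0,1,0),(0,0,1)$\\
(g)&$\P^1\times\F_1$&$(1,0,0),(0,1,1),(0,0,1)$\\
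(h)&$\P^1\times\F_1$, with $e=\{y=0\}$&$(1,0,0),(0,1,0),(0,-1,1)$\\
(i)&an $\F_0$-bundle over $\P^1_x$&$(0,1,0),(0,0,1),(1,-1,-1)$\\
(j)&an $S_7$-bundle over $\P^1_x$&$(0,1,0),(0,0,1),(0,1,1),(1,0,1)$\\
(k)&$\P^1\times S_7$&$(0,1,0),(0,0,1),(0,1,1),(1,0,0)$\\\hline
\end{tabular}
\end{center}

We also use (l): the variety of flags in $\P^2$, with the chart consisting of a point $(x,y)\in\A^2$ and a line of slope $z$ through it. Here $\partial$ has two components and $-K_X\sim2\partial$. The functions $x$ and $z$ each have a simple pole along one component, and these components are different. So $\partial+R\sim-K_X$ for $g=z-\alpha x-\beta$ with $\alpha\neq0$.

\subsection{The types (A) and (B)}

\begin{prop}
Every $V$ as in \textup{(A)} or \textup{(B)} contains $\A^3$ as the complement of a reduced anticanonical divisor.
\end{prop}

\begin{proof}
We apply Lemma \ref{lem:mod} to the data in Table \ref{tab}. In the toric rows, \eqref{eq:wt} is checked by inspection. In every row except the second one for No.\,3-12, the pair $(g,h)$ is part of a coordinate system. In that row we take $(k_1,k_2)=(x-z-by,\,y)$.

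\begin{table}[ht]
\small\centering
\caption{The centers $C=\ol{\{g=h=0\}}$. In (b), $p\in\P^3$ is the point blown up.}\label{tab}
\begin{tabular}{lllll}\hline
No.&$X$&$g$&$h$&$C$\\\hline
3-8&(a)&$x-z^2-az-by$&$z-y^2$&bidegree $(4,2)$\\
3-12&(a)&$x-yz-by$&$z-y^2$&bidegree $(3,2)$\\
3-12&(a)&$y(x-z-by)-1$&$z-y^2$&bidegree $(3,2)$\\
3-13&(l)&$z-\alpha x-\beta$&$y-x^2$&bidegree $(2,2)$\\
3-15&(a)&$x-y^2$&$z-y^2$&bidegree $(2,2)$\\
3-16&(b)&$x-y^3$&$z-y^2$&twisted cubic through $p$\\
3-17&(a)&$x-y-z+y^2$&$z-y^2$&bidegree $(1,2)$\\
3-18&(d)&$z+x(x-y^2)$&$x-y^2$&conic disjoint from $l$\\
3-19&(b)&$x-yz+y^3$&$z-y^2$&conic, $p$ off its plane\\
3-20&(l)&$z-x$&$x$&bidegree $(1,1)$\\
3-21&(a)&$x-y^2$&$z$&bidegree $(2,1)$\\
3-22&(a)&$x-z+y^2$&$z-y^2$&bidegree $(0,2)$\\
3-23&(b)&$x-y^2-z^3$&$z$&conic through $p$\\
3-24&(a)&$x-y-z^2$&$z$&bidegree $(1,1)$\\
3-25&(d)&$z-xy^2$&$y$&line disjoint from $l$\\
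3-26&(b)&$x-z^3$&$z$&line missing $p$\\
3-28&(a)&$y-xz-z^2$&$z$&bidegree $(1,0)$\\
3-29&(c)&$x-y$&$y$&line in the exceptional divisor\\
3-30&(b)&$y-xz-z^3$&$z$&line through $p$\\
4-3&(f)&$z-xy$&$y-x$&tridegree $(1,1,2)$\\
4-4&(e)&$z+x(x-y^2)$&$x-y^2$&conic disjoint from $l$\\
4-5&(g)&$x-y^2-z$&$z$&bidegree $(2,1)$ in $\P^1\times\P^2$\\
4-6&(f)&$z-x-y$&$y-x$&tridegree $(1,1,1)$\\
4-7&(g)&$x-y-yz$&$z$&bidegree $(1,1)$ in $\P^1\times\P^2$\\
4-8&(f)&$z-x+y$&$y-x$&tridegree $(1,1,0)$\\
4-9&(e)&$z-xy^2$&$y$&line disjoint from $l$\\
4-10&(f)&$z-xy$&$y$&tridegree $(1,0,0)$\\
4-11&(h)&$x-y$&$y$&$\{0\}\times e$\\
4-12&(i)&$y+z$&$z$&the $x$-axis\\
5-2&(j)&$y+z(x+y)$&$z$&the $x$-axis\\
5-3&(k)&$y+z(x+y)$&$z$&the $x$-axis\\\hline
\end{tabular}
\end{table}

Except for Nos.\,4-12 and 5-2, the last column is a description of the class by Mori and Mukai (see also \cite{Ma}). No.\,4-12 is the blow-up of (d) along two fibers over $l$, and No.\,5-2 is its blow-up along the $x$-axis. They are toric surface bundles over $\P^1_x$. Their fans are carried to those of our blow-ups by an automorphism of the lattice of the fiber, namely $-1$ for No.\,4-12 and a rotation of the hexagon for No.\,5-2.

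Apart from Nos.\,3-8, 3-12 and 3-13, each class in the table consists of a single 3-fold, since the center is unique up to automorphisms (cf.\ \cite{CPS}). We check that the three remaining classes are covered.

For Nos.\,3-8 and 3-12, the center is the graph of a morphism $\phi$ of degree $4$ or $3$ from the conic $z=y^2$. If $\phi$ is totally ramified at a point, then in suitable coordinates it is $y^4+ay^2+by$ or $y^3+by$. A morphism of degree $3$ with a simple ramification point can be written as $y^2+by+1/y$.

For No.\,3-13, the center consists of flags $(p,l_p)$, where $p$ runs over a smooth conic and the lines $l_p$ form a smooth conic in the dual plane. The line $l_p$ meets the first conic again at a point $\sigma(p)$. Exactly two of these lines pass through a general point $p$ of that conic, and one of them is $l_p$. Hence $\sigma$ is an automorphism. We put a fixed point of $\sigma$ at infinity and write the conic as $y=x^2$. Then the slope of $l_p$ is $x+\sigma(x)=\alpha x+\beta$. We have $\alpha\neq0$, because the lines $l_p$ are not concurrent.

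Finally, No.\,3-31 is $\P_{\F_0}(\cO\oplus\cO(1,1))$. It has Cox coordinates $u_0,u_1,v_0,v_1,t_0,t_1$ with $\deg t_0=\deg(t_1u_0v_0)$. The divisor
\[
u_0\,t_0\,(t_0v_0+t_1u_1v_1^2)=0
\]
is anticanonical, and its components form a basis of the Picard group. Its complement is obtained by setting the three factors equal to $1$. So it is $\{v_0+t_1u_1v_1^2=1\}\cong\A^3$.
\end{proof}

\subsection{The type (C)}\label{sec:C}

Let $V$ be of No.\,3-10. The planes of the two conics meet at a point outside $\Q^3$. Hence we may write
\begin{equation}\label{eq:Q}
\Q^3=\{w^2+a(X_0,X_1)+b(X_0,X_1;Y_0,Y_1)+c(Y_0,Y_1)=0\},
\end{equation}
with the conics $C_1=\{X_0=X_1=0\}$ and $C_2=\{Y_0=Y_1=0\}$. Here $a$ and $c$ are non-degenerate quadratic forms and $b$ is bilinear. The conic bundle is given by $([X_0:X_1],[Y_0:Y_1])$. A fiber is non-reduced exactly when $a$, $b$ and $c$ all vanish at its base point.

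\begin{prop}\label{prop:C}
Suppose that the fiber over $X_0=Y_0=0$ is non-reduced. Then the strict transform $D$ of $\{X_0Y_0(X_0+Y_0)=0\}$ is anticanonical, and $V\setminus D\cong\A^3$.
\end{prop}

\begin{proof}
The first assertion is clear. The equation \eqref{eq:Q} reads
\[
w^2+X_1\lambda(X_0,Y_0)+Y_1\mu(X_0,Y_0)+g(X_0,Y_0)=0 .
\]
The linear forms $\lambda$ and $\mu$ are independent since $\Q^3$ is smooth. Since $a$ and $c$ are non-degenerate, $\lambda(1,0)\neq0$ and $\mu(0,1)\neq0$. On the chart $X_0+Y_0=1$, put $s=X_0$, $t=Y_0=1-s$, $x=X_1/s$ and $y=Y_1/t$. Then
\[
V\setminus D=\{x\,s\lambda(s,t)+y\,t\mu(s,t)+w^2+g(s,t)=0\}\subset\A^4_{(s,w,x,y)} .
\]
The polynomials $s\lambda$ and $t\mu$ in $s$ are coprime. Hence $V\setminus D$ is an $\A^1$-bundle over $\A^2_{(s,w)}$.
\end{proof}

\section{Split Fano 3-folds}\label{sec:split}

In this section, $(V,D,U)$ is a triplet with $(\dagger)$ such that $V$ is split and $B_2(V)\geq3$. We use the notation of \S\ref{sec:bdsplit}. Let $\gamma_i\in\cO(U)$ be an equation of the prime divisor $G_i$. The $\gamma_i$ form a basis of $\cO(U_W)^*/\C^*$. For $j\neq i$, the function $\gamma_j$ has no zeros on a general fiber of $G_i\to\Gamma_i^\circ$, so it descends to $\Gamma_i^\circ$.

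\subsection{The case (I)}

\begin{prop}\label{prop:I}
In case \textup{(I)}, we have $U\cong\A^3$. If $r=2$, then the function on $\Gamma_1$ induced by $\gamma_2$ has degree at most one.
\end{prop}

\begin{proof}
By \eqref{eq:count}, $\eu(\Gamma^\circ)=1$, and so $r\geq1$. By Proposition \ref{prop:Gamma} (3), $U_W\cong Y\times\A^1$ with $Y=T\times\C^*$. The algebra $\cO(Y)$ is generated by its units, so $\cO(Y)=\C[\gamma_1^{\pm1},\dots,\gamma_r^{\pm1}]$. If $r=1$, then $T=\A^1$ and Theorem \ref{thm:Ka} applies.

Suppose that $r\geq3$. If $S=\P^2$, then $\Gamma$ consists of three lines, which are concurrent since $B_1(\Gamma)=0$. If $S=\F_n$, then $\Gamma$ has at least four components. Two sections and two fibers contain a cycle. Hence $S=\F_1$ and $\Gamma=2e+f_1+f_2+f_3$ with distinct fibers $f_i$, and $B$ is $e$ or one of the $f_i$.

First assume that $B=f_2$, and put $\Gamma_1=f_1$, $\Gamma_2=e$, $\Gamma_3=f_3$. Then $\gamma_1$ is a coordinate on the base of the ruling, and we may assume that $\gamma_3=\gamma_1-1$. The morphism $(s,t)=(\gamma_1,\gamma_2)$ is an $\A^1$-bundle over $\{s(s-1)t\neq0\}$. It is also an $\A^1$-bundle over a dense open subset of $\{t=0\}$, because $e$ is a section of the ruling. The fibers of $s$ are smooth since $U\to S$ is smooth. So Corollary \ref{cor:Ka} applies.

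In the remaining cases, either $r=2$, or $r=3$ and the $\Gamma_i$ belong to a pencil. In the latter case we may assume that $\gamma_3=\gamma_1+\gamma_2$. Thus $\varphi=(\gamma_1,\gamma_2)$ is a trivial $\A^1$-bundle over the complement of $r$ lines $\Sigma_i$ through the origin, and $\varphi^*\Sigma_i=G_i$. Let $\varphi_i\colon\Gamma_i^\circ\to\Sigma_i$ be the induced morphisms.

Suppose that the $G_i$ are pairwise disjoint. By Lemma \ref{lem:tube} (1), the map
\[
\textstyle\bigoplus H_1(\Gamma_i^\circ)\to\bigoplus H_1(\Sigma_i^*)\to\Z^r/\Z(1,\dots,1)
\]
is bijective. So $H_1(\Gamma_i^\circ)=0$ for exactly one $i$, and for this $i$ the morphism $\varphi_i$ is constant. For every other $i$, the map $H_1(\Gamma_i^\circ)\to H_1(\Sigma_i^*)$ is bijective, and $\varphi_i$ is an isomorphism onto $\Sigma_i^*$ by Lemma \ref{lem:curve}.

Suppose that the $G_i$ are not disjoint. Since $B_1(\Gamma)=0$, the $\Gamma_i$ meet at a single point $p$. It lies in $\Gamma^\circ$ and on all of them. Each $\varphi_i$ takes the value $0$ only at $p$, with multiplicity $d=(\Gamma_1\cdot\Gamma_2)_p$. In particular, $n_i=\sharp(\Gamma_i\setminus\Gamma_i^\circ)\geq1$. From
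\[
1=\eu(\Gamma^\circ)=1+\textstyle\sum(1-n_i)
\]
we get $\Gamma_i^\circ\cong\A^1$, and $\varphi_i$ is the $d$-th power of a coordinate. If $r=3$, then $d=1$. If $r=2$, then $d=1$ by Lemma \ref{lem:tube} (2).

In both cases $\deg\varphi_i\leq1$ for all $i$, and $\varphi$ is an $\A^1$-bundle over the complement of one of the lines. Hence $U\cong\A^3$ by Corollary \ref{cor:Ka}.
\end{proof}

\subsection{The case (II)}

Here $\gamma_i$ is the pullback of an equation of $\Gamma_i$ on $S\setminus B$, which we denote by the same letter.

\begin{prop}\label{prop:II}
In case \textup{(II)}, we have $U\cong\A^3$, and one of the following holds.
\begin{enumerate}
\item[\textup{(i)}] $\Delta\cap\Gamma$ is a single point.
\item[\textup{(ii)}] $r\geq1$, and for every $i$ we have $\Gamma_i^\circ\cong\A^1$ and $\deg(\gamma_i|_\Delta)=1$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $W=T\times\A^1_z$. The $\gamma_i$ form a basis of $\cO(T)^*/\C^*$, so $T=\A^1_y\setminus\{c_1,\dots,c_r\}$. If $r\geq1$, we choose the coordinate $y$ so that $y=\infty$ is a pole of $\gamma_1$. Then $y$ is integral over $\C[\gamma_1]$, and hence regular on $S\setminus B$. The units on $S\setminus B$ are constant. So each $y-c_i$ vanishes on some $\Gamma_j$, and no two of them vanish on the same one. As the $y-c_i$ also form a basis of $\cO(T)^*/\C^*$, we may assume that $\gamma_i=y-c_i$. In particular, the $G_i$ are disjoint. Each $\Gamma_i$ meets $B$, so $\Gamma_i^\circ$ is affine. The Gysin sequence of $U_W\subset U$ gives
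\[
H_3(U_W)=0,\qquad H_2(U_W)\cong\textstyle\bigoplus H_1(\Gamma_i^\circ).
\]

Let $\delta\in\cO(W)$ be an equation of $\Delta^\circ=\Delta\cap W$. Over $W$, the bundle $X$ is $W\times\P^1$, and $D_1,D_2$ are the sections $0$ and $\infty$. Hence
\[
U_W=\{st=\delta\}\subset W\times\A^2_{(s,t)} .
\]
The divisor $\{s=0\}$ is $\Delta^\circ\times\A^1$, and its complement is $W\times\C^*$. We have $H_2(W\times\C^*)=H_1(T)$, and the meridian of $\{s=0\}$ has infinite order in $H_1(W\times\C^*)$. Thus the Gysin sequence of this divisor becomes
\begin{equation}\label{eq:II}
0\to H_1(\Delta^\circ)\xrightarrow{\,y_*\,}H_1(T)\to\textstyle\bigoplus H_1(\Gamma_i^\circ)\to0 .
\end{equation}

If $r=0$, then $W=\A^2$ and $\Delta^\circ\cong\A^1$, so (i) holds. By the Abhyankar--Moh--Suzuki theorem \cite{AM,Su}, $\delta$ is a coordinate. Hence $U=U_W\cong\A^3$.

Suppose that $r\geq1$ and that $y|_\Delta$ is non-constant. The last term of \eqref{eq:II} is free, and it is finite by Lemma \ref{lem:curve}. Hence it vanishes, and $\Delta^\circ\to T$ is an isomorphism. This gives (ii). Moreover $\delta$ is a coordinate on the fibers of $W\to T$, so $U_W\cong T\times\A^2$. Theorem \ref{thm:Ka} applies.

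Suppose that $r\geq1$ and that $y|_\Delta$ is constant. Then $\Delta^\circ\cong\A^1$, so (i) holds, and we may take $\delta=y-c$. We multiply $s$ and $t$ by mutually inverse units on $T$ so that they become equations on $U$ of the two components of $U\cap\pi^{-1}(\Delta)$. Then $\varphi=(s,t)\colon U\to\A^2$ is a trivial $\A^1$-bundle outside the disjoint hyperbolas $\Sigma_i=\{st=c_i-c\}$, and $\varphi^*\Sigma_i=G_i$. By Lemmas \ref{lem:tube} (1) and \ref{lem:curve}, each $\Gamma_i^\circ\to\Sigma_i$ is an isomorphism. So $\varphi$ is an $\A^1$-bundle over $\A^2$.
\end{proof}

\subsection{Exclusion of Nos.\,3-5, 4-13, 5-1 and of general members of No.\,3-8}

\begin{prop}\label{prop:35}
$V$ is not of No.\,\textup{3-5}. If it is of No.\,\textup{3-8}, then it satisfies \textup{(B)}.
\end{prop}

\begin{proof}
Such a $V$ is the blow-up of $\P^1_{[x_0:x_1]}\times\P^2$ along the graph $C$ of a morphism $\phi\colon\Delta_1\to\P^1$ from a smooth conic, of degree $m=5$ or $4$ respectively. Let $E_1$ be the exceptional divisor and $(1,a_i)$ the bidegree of the image of $D_i$. If this image contains $C$, then $2a_i\geq m$. Since $a_1+a_2\leq3$, at most one of the two images contains $C$.

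In case (I), we have $B=0$. It follows that $D=D_1+D_2+E_1'$ and $a_1+a_2=1$. We may assume that the images of $D_1$ and $D_2$ are $\{x_1=0\}$ and $\{x_0l_1+x_1l_2=0\}$, with linear forms $l_1,l_2$. Then $\Gamma_1=\Delta_1$, $\Gamma_2=\{l_1=0\}$ and $\gamma_2=x_1l_1/(x_0l_1+x_1l_2)$. On $\Gamma_1$ this induces $(\phi+l_2/l_1)^{-1}$, whose degree is at least $m-2\geq2$. This contradicts Proposition \ref{prop:I}.

In case (II), $B$ is a line $\{l=0\}$ and $a_1+a_2=2$. One of the two images contains $C$. Hence $m=4$, and the images are $\{x_1=0\}$ and $\{x_0f+x_1g=0\}$ with quadratic forms $f,g$. We have $\Gamma=\{lf=0\}$ and $\phi=-g/f$. Since $\deg\phi=4$, the forms $f$ and $g$ have no common zero on $\Delta$. If Proposition \ref{prop:II} (i) holds, then $\phi$ has a single pole, so $V$ satisfies (B).

Suppose that (ii) holds, and let $f_1$ be the factor of $f$ defining $\Gamma_1$. Take a zero $p\in\Gamma_1$ of $g$. Then $p\notin\Delta$, and $D$ contains the fiber over $p$. As $\Gamma_1^\circ\cong\A^1$, we have $\Gamma_1\cap B=\{p\}$. Thus $f_1$ and $l$ have no common zero on $\Delta$. So $\gamma_1=f_1/l^{\deg f_1}$ has degree at least two on $\Delta$, a contradiction.
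\end{proof}

\begin{prop}\label{prop:413}
$V$ is not of No.\,\textup{4-13}.
\end{prop}

\begin{proof}
Such a $V$ is the blow-up of $\F_0\times\P^1_z$ along the graph $C$ of a morphism $\phi\colon\Delta_1\to\P^1$ of degree $3$, where $\Delta_1$ has bidegree $(1,1)$. Let $E_1$ be the exceptional divisor. Let $(a_i,b_i,1)$ be the tridegree of the image of $D_i$, and put $n=a_1+b_1+a_2+b_2\leq4$. If this image contains $C$, then $a_i+b_i\geq3$.

In case (II), $B$ has two components, so $n\leq2$. But one of the images contains $C$, a contradiction.

In case (I), the images cannot both contain $C$, so $D\supset E_1'$. Then $n\leq2$, neither image contains $C$, and $D\not\supset E_1$. Since $B\neq0$ and $D_1\not\sim D_2$, we get $n=1$. In suitable coordinates $(x,y)$ on $\F_0$, we have $B=\{x=\infty\}$, and the two images are $\{z=\infty\}$ and $\{z=y\}$. Then $\Gamma_1=\Delta_1$, $\Gamma_2=\{y=\infty\}$ and $\gamma_2=(z-y)^{-1}$. The function $\phi-y$ has degree at least two on $\Delta_1$, contrary to Proposition \ref{prop:I}.
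\end{proof}

\begin{prop}\label{prop:51}
$V$ is not of No.\,\textup{5-1}.
\end{prop}

\begin{proof}
Such a $V$ is obtained from $\Q^3$ by blowing up three points $p_1,p_2,p_3$ of a smooth conic $C=\{y=z=0\}$ and then the strict transform of $C$. Let $F_1,F_2,F_3,F$ be the exceptional divisors. The image $\ol D\subset\Q^3$ of $D$ is a cubic section, and it is reducible by Lemma \ref{lem:basis}. Let $m_i$ and $m$ be its multiplicities at $p_i$ and along $C$. The coefficients of $F_i$ and $F$ in $D$ are $m_i-2$ and $m-1$, and $D$ has five components.

A hyperplane section containing $C$ is smooth along $C$. By Lemma \ref{lem:basis}, $\ol D$ contains at most one such section. Any other hyperplane section contributes at most $2$ to $\sum m_i$. If $m=1$ and $\sum m_i\leq7$, then $D$ contains at most one exceptional divisor, which is impossible. This excludes the case of three hyperplane sections.

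Hence $\ol D=P+R$, where $P$ is a hyperplane section and $R$ is a prime quadric section, and $D$ contains three exceptional divisors. The surface $R$ has no point of multiplicity at least $3$, since it would contain all lines through such a point. If $R\not\supset C$, then $m=1$ and $\sum m_i\leq3+4$. So $R=\{yl_1+zl_2=0\}$ for linear forms $l_1,l_2$.

The singular points of $R$ on $C$ are the common zeros of $l_1$ and $l_2$. If all $p_i$ were singular, then $l_1,l_2\in\langle y,z\rangle$ and $R$ would not be prime. So we may assume that $R$ is smooth at $p_3$. If $P\not\supset C$, then $m=1$ and $\sum m_i\leq2+5$. Hence $P\supset C$, $m_3=2$, and $R$ is singular at $p_1$ and $p_2$.

Let $x,y,z$ be a basis of the linear forms vanishing at $p_1$ and $p_2$. The projection $[x:y:z]$ makes $V$ split over the blow-up $\F_1$ of $\P^2$ at $o=[1:0:0]$. The discriminant consists of $e$, with $\pi^*e=F+F_3$, and a conic $\Delta$ disjoint from $e$. Since $l_1,l_2\in\langle x,y,z\rangle$, we have
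\[
D=F_1+F_2+F+\pi^*(f+\kappa),
\]
where $f$ and $\kappa$ are the strict transforms of a line and a smooth conic through $o$. So we are in case (II), with $B=f+\kappa$ and $\Gamma=B+e$.

The curves $e,f,\kappa$ meet pairwise once, so they are concurrent by Proposition \ref{prop:Gamma} (1). Hence $\Delta\cap f$ and $\Delta\cap\kappa$ are disjoint and non-empty. The divisor of $\gamma_1$ is $e+2f-\kappa$, so $\deg(\gamma_1|_\Delta)=4$. Both alternatives of Proposition \ref{prop:II} fail.
\end{proof}

The split classes with $B_3\neq0$ are Nos.\,3-3, 3-7, 3-9, 3-11, 3-14, 4-1 and 4-2. They are excluded by Proposition \ref{prop:Gamma} (1). Together with Proposition \ref{prop:prod}, this proves Theorem \ref{thm:main} in the cases (1) and (4) of Theorem \ref{thm:MM}.

\section{Non-split Fano 3-folds}\label{sec:nonsplit}

In this section, $(V,D,U)$ is a triplet with $(\dagger)$ such that $V$ is as in Theorem \ref{thm:MM} (2) or (3).

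\subsection{Exclusion of Nos.\,3-1, 3-2, 3-4 and 3-6}

Let $\pi\colon V\to\F_0$ be as in Theorem \ref{thm:MM} (2), with discriminant $\Delta$ of bidegree $(a,b)$. Since $\pi$ is extremal and has singular fibers, every divisor has even degree on the fibers. Hence
\[
D=D_1+\pi^*A_1+\pi^*A_2,
\]
where $D_1\to\F_0$ has degree two and the irreducible curves $A_1,A_2$ form a basis of $\Pic\F_0$.

\begin{lem}\label{lem:F0}
We have $q(D_1)=0$. Up to order, $A_1$ is a ruling, and $A_2$ is either a ruling of the other family or a curve of bidegree $(1,1)$.
\end{lem}

\begin{proof}
Put $A=A_1+A_2$. Let $f$ be a general ruling of either family, so that $A\cdot f\geq1$. The curve $F=D_1\cap\pi^{-1}(f)$ is reduced and finite over $f$, and $\omega_F=\pi^*\cO(-A)|_F$ by adjunction. For each component $F_j$, we get
\[
2p_a(F_j)-2\leq\deg\omega_F|_{F_j}=-(A\cdot f)\deg(F_j/f).
\]
So $F_j$ is rational and $(A\cdot f)\deg(F_j/f)\leq2$. Thus two rational curves with distinct directions pass through a general point of $D_1$, and $q(D_1)=0$.

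If $A$ had bidegree $(2,2)$, then every $F_j\to f$ would be birational. The extension $\C(D_1)/\C(\F_0)$ would then be unramified in codimension one, which is impossible. Hence $A$ has bidegree $(1,1)$, $(2,1)$ or $(1,2)$.
\end{proof}

\begin{prop}
$V$ is not of No.\,\textup{3-1, 3-2, 3-4} or \textup{3-6}.
\end{prop}

\begin{proof}
If $A_i$ is a ruling, then $\pi^*A_i$ is an integral Gorenstein surface with ample anticanonical divisor. Such a surface is rational or a cone over an elliptic curve \cite{HW,Re}. It is not a cone because it maps onto $A_i$. Hence $q(\pi^*A_i)=0$.

Suppose that $A_2$ has bidegree $(1,1)$. If $A_2\not\subset\Delta$, then $\pi^*A_2$ is rational. Otherwise it is birationally ruled over a double cover of $A_2\cong\P^1$ with at most $A_2\cdot(\Delta-A_2)=a+b-2$ branch points. So in every case Lemmas \ref{lem:basis} and \ref{lem:F0} give
\[
h^{1,2}(V)\leq(a+b-4)/2 .
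\]
This fails for each of the four classes.
\end{proof}

\subsection{Blow-ups along two disjoint curves}\label{sec:two}

The following situation occurs for both Nos.\,3-10 and 3-18. The 3-fold $V$ is the blow-up of $Y=\Q^3$ or $\P^3$ along disjoint smooth rational curves $C_1$ and $C_2$. The divisor $D$ is the strict transform of $\ol D=R_0+R_1+R_2$, where $R_0$ is a hyperplane section and $C_i$ lies in $R_i$ and in no other component.

Let $s$ and $t$ be equations of $R_1$ and $R_2$ on $Y\setminus R_0$, and put $U^*=Y\setminus\ol D$. Then $U\setminus U^*$ is the disjoint union of the divisors $G_1=\{s=0\}$ and $G_2=\{t=0\}$ of $U$. Each $G_i$ is an $\A^1$-bundle over $C_i^\circ=C_i\setminus\Sing\ol D$. Put $n_i=\sharp(C_i\setminus C_i^\circ)\geq1$. Then
\begin{equation}\label{eq:two}
[U^*]\equiv0\pmod\LL,\qquad\eu(U^*)=n_1+n_2-3 .
\end{equation}

\begin{lem}\label{lem:two}
Suppose that $\eu(U^*)\leq0$ and that $(s,t)\colon U^*\to(\C^*)^2$ has a rational section. Then one of the maps $t\colon C_1^\circ\to\C^*$ and $s\colon C_2^\circ\to\C^*$ is constant, and the other is an isomorphism.
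\end{lem}

\begin{proof}
Since $n_1+n_2\leq3$, one of the curves is $\A^1$, and the other is $\A^1$ or $\C^*$. Apply Lemma \ref{lem:tube} (2).
\end{proof}

\subsection{The class No.\,3-10}

\begin{prop}
If $V$ is of No.\,\textup{3-10}, then it satisfies \textup{(C)} and $U\cong\A^3$.
\end{prop}

\begin{proof}
We use the notation of \S\ref{sec:C}. By Lemma \ref{lem:F0}, after a change of coordinates and possibly exchanging the two conics, one of the following holds.
\begin{itemize}
\item $D$ is the strict transform of $\{\ell X_0Y_0=0\}$, where the linear form $\ell$ vanishes on neither conic. This is the situation of \S\ref{sec:two}, with $s=X_0/\ell$ and $t=Y_0/\ell$.
\item $D$ is the sum of the exceptional divisor over $C_1$ and the strict transform of $\{X_0(X_0Y_1+X_1Y_0)=0\}$.
\end{itemize}

\emph{Step 1. The second case does not occur.} On the chart $X_0=1$, put $x=X_1$, $t=Y_1+xY_0$ and $y=Y_0/t$. Then $U$ is the hypersurface
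\[
w^2+a(1,x)+b(1,x;y,1-xy)\,t+c(y,1-xy)\,t^2=0
\]
in $\A^4$. The fixed locus of the involution $w\mapsto-w$ is the smooth surface $N=\{w=0\}$. By Smith's theorem \cite[Chapter III]{Br}, $N$ is $\Z/2$-acyclic, so $[N]=\LL^2$.

Let $N_0=\Q^3\cap\{w=0,\ X_0\neq0\}$. It is a smooth quadric surface minus a plane section, so $[N_0]=\LL^2+\epsilon\LL$ with $\epsilon\in\{0,1\}$. The curve $N\cap\{t=0\}$ is a disjoint union of $n$ affine lines for some $n$. Its complement is $N_0\setminus K$, where
\[
K=\{a(1,x)+b(1,x;1,-x)Y_0+c(1,-x)Y_0^2=0\}\subset\A^2_{(x,Y_0)} .
\]
Hence $[K]=(n+\epsilon)\LL$. So the Euler number of the affine curve $K$ equals the number of its irreducible components. This forces the components to be disjoint and to have normalization $\A^1$.

It follows that a component on which $x$ is non-constant is finite over $\A^1_x$. Its equation is then monic in $Y_0$, and it meets every vertical line. Such a component exists. The leading coefficient $c(1,-x)$ is non-constant because $c$ is non-degenerate, so $K$ also contains a vertical line. This contradicts the disjointness.

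\emph{Step 2. The forms $\ell,X_0,Y_0$ are linearly dependent.} Otherwise they define a line $\Lambda$. We complete them to a coordinate system by $u$ and $v$. Below, $g$ is a quadratic form and $l,l_1,l_2$ are linear forms in $\ell,X_0,Y_0$.

If $\Lambda$ meets $\Q^3$ transversally, we may write $\Q^3=\{uv=g\}$. Then $[U^*]\equiv(\LL-1)^3$ modulo $\LL$, contrary to \eqref{eq:two}.

If $\Lambda$ is tangent to $\Q^3$, we may write $\Q^3=\{u^2+vl+g=0\}$, where the conic $\{l=u^2+g=0\}$ is smooth. Let $\lambda$ be the part of the line $\{l=0\}$ in $(\C^*)^2$ and $\wt\lambda$ its preimage in this conic. Then $\eu(U^*)=\eu(\wt\lambda)-\eu(\lambda)\leq0$.

If $\Lambda\subset\Q^3$, we may write $\Q^3=\{ul_1+vl_2+g=0\}$. Then $U^*$ is an $\A^1$-bundle over $(\C^*)^2$ minus at most one point, and $\eu(U^*)\leq0$.

In the last two cases, Lemma \ref{lem:two} applies. By symmetry, we may assume that $t$ is constant on $C_1$ and that $s$ has degree one on $C_2$. Then $\ell=c_0Y_0+l'(X_0,X_1)$ for a constant $c_0$ and a linear form $l'$, which is not proportional to $X_0$. Hence $s=X_0/l'$ has degree two on $C_2$, a contradiction.

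\emph{Step 3.} We may now assume that $\ell=X_0+Y_0$. The surfaces $R_i$ belong to the pencil of hyperplane sections through the conic
\[
G=\Q^3\cap\{X_0=Y_0=0\}=\{w^2+a_2X_1^2+b_2X_1Y_1+c_2Y_1^2=0\}.
\]
Let $\epsilon$ be the number of smooth $R_i$. Then $\eu(U^*)=4-(9+\epsilon)+2\eu(G)$, and \eqref{eq:two} gives
\[
2\eu(G)=n_1+n_2+\epsilon+2 .
\]
If $G$ is smooth, then $\epsilon=0$, although the pencil has only two singular members. If $G$ consists of two lines, the pencil has only one singular member. Then $\epsilon\geq2$, so $n_1=n_2=1$. This means that $a_2=c_2=0$, and then $G$ does not have rank two.

Hence $G$ is a double line, that is, $a_2=b_2=c_2=0$. So $V$ satisfies (C), and $D$ is the divisor of Proposition \ref{prop:C}.
\end{proof}

\subsection{The class No.\,3-18}

\begin{prop}
If $V$ is of No.\,\textup{3-18}, then $U\cong\A^3$.
\end{prop}

\begin{proof}
Let $\ol D\subset\P^3$ be the image of $D$. By Lemma \ref{lem:basis}, the degrees of its components are coprime. So $\ol D$ consists either of a plane and a cubic, or of two planes and a quadric.

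In the first case, $D$ contains exactly one exceptional divisor, and we contract it. Then $U$ is the complement of the strict transforms of the plane and the cubic in the blow-up along the other curve. By \cite[Lemma 2.1 and Corollary 1.4]{Na2}, $U\cong\A^3$ unless this curve is a line and the cubic is a cone over a cuspidal curve. In the exceptional case, $\ol D$ would have multiplicity two along the conic, so the conic would lie in the cubic cone. But such a cone contains no smooth conic.

In the second case, $D$ contains no exceptional divisor. By Lemma \ref{lem:basis}, the centers lie in different components, and one of them lies in the quadric. So we are in the situation of \S\ref{sec:two}, with planes $R_0,R_1$ and a quadric $R_2$. Take affine coordinates $(s,u,v)$ on $\P^3\setminus R_0$ and put $R^*=\{t=0,\ s\neq0\}$. Then $[U^*]=\LL^3-\LL^2-[R^*]$.

After an affine change of coordinates preserving $s$, the polynomial $t$ has one of the forms
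\[
uv+g(s),\qquad t(s,u),\qquad u^2+v\,l(s)+g(s),\qquad v+su+g(s),
\]
where $l\neq0$ has degree at most one. The first form gives $[R^*]\equiv1$ modulo $\LL$, contrary to \eqref{eq:two}.

Suppose that $t=t(s,u)$, so that $R_2$ is a cone with vertex on $R_0\cap R_1$. Put $\varphi=(s,u)$, $\Sigma_1=\{s=0\}$ and $\Sigma_2=\{t=0\}\subset\A^2$. If $C_2$ is the conic, it is a section of the cone. Then $\varphi$ is an $\A^1$-bundle over $\{s\neq0\}$, and Corollary \ref{cor:Ka} applies.

If $C_2$ is the line, it is a ruling and $n_2=1$. The conic $C_1$ misses the vertex, so $C_1^\circ\to\Sigma_1^*$ has degree two. A smooth conic meets a pair of lines in at least two points. Hence $\eu(U^*)=-\eu(\Sigma_2^*)\geq0$, and $n_1\geq2$ by \eqref{eq:two}. By Lemma \ref{lem:tube} (1), the composite
\[
H_1(C_1^\circ)\to H_1(\Sigma_1^*)\to H_2(\A^2\setminus\Sigma)
\]
is bijective. So the first map is a split injection. By Lemma \ref{lem:curve}, it is bijective and $C_1^\circ\cong\Sigma_1^*$, a contradiction.

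For the last two forms, the map $s\colon R^*\to\C^*$ has fibers $\A^1$, except possibly for one fiber which consists of one or two lines. Hence $\eu(U^*)=-\eu(R^*)\leq0$, and Lemma \ref{lem:two} applies.

Suppose that $s$ has degree one on $C_2$. Over a dense open subset $T\subset\A^1_s$, the functions $(s,t,u)$ are coordinates and $C_2=\{t=u-\psi(s)=0\}$ for some function $\psi$. Hence $U\supset T\times\A^2$. The planes $\{s=c\}$ with $c\neq0$ meet $C_2$ transversally in $\A^3$, so all fibers of $s$ on $U$ are smooth. Theorem \ref{thm:Ka} applies.

Suppose finally that $s$ is constant on $C_2$ and that $t\colon C_1^\circ\to\C^*$ is an isomorphism. For the third form, $C_2$ passes through the point at infinity of the $v$-axis. Then $C_1$ does not, so $t|_{C_1}$ has a pole of order at least two, a contradiction. For the fourth form, $(s,t,u)$ is a coordinate system. The morphism $(t,s)\colon U\to\A^2$ is an $\A^1$-bundle over $\{t\neq0\}$, and Corollary \ref{cor:Ka} applies.
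\end{proof}

This settles the cases (2) and (3) of Theorem \ref{thm:MM}. Together with \S\ref{sec:const} and \S\ref{sec:split}, it proves Theorem \ref{thm:main}.

\begin{thebibliography}{MM2}
\bibitem[AM]{AM} S.\,S.~Abhyankar and T.\,T.~Moh, \emph{Embeddings of the line in the plane}, J. Reine Angew. Math. \textbf{276} (1975), 148--166.
\bibitem[Br]{Br} G.\,E.~Bredon, \emph{Introduction to compact transformation groups}, Academic Press, 1972.
\bibitem[CPS]{CPS} I.~Cheltsov, V.~Przyjalkowski and C.~Shramov, \emph{Fano threefolds with infinite automorphism groups}, Izv. Math. \textbf{83} (2019), 860--907.
\bibitem[Fuj1]{Fuj1} T.~Fujita, \emph{On Zariski problem}, Proc. Japan Acad. Ser. A \textbf{55} (1979), 106--110.
\bibitem[Fuj2]{Fuj2} T.~Fujita, \emph{On the topology of non-complete algebraic surfaces}, J. Fac. Sci. Univ. Tokyo Sect. IA \textbf{29} (1982), 503--566.
\bibitem[Fur]{Fur} M.~Furushima, \emph{The complete classification of compactifications of $\C^3$ which are projective manifolds with the second Betti number one}, Math. Ann. \textbf{297} (1993), 627--662.
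\bibitem[HW]{HW} F.~Hidaka and K.~Watanabe, \emph{Normal Gorenstein surfaces with ample anti-canonical divisor}, Tokyo J. Math. \textbf{4} (1981), 319--330.
\bibitem[Hi]{Hi} F.~Hirzebruch, \emph{Some problems on differentiable and complex manifolds}, Ann. of Math. \textbf{60} (1954), 213--236.
\bibitem[HM]{HM} Z.~Huang and P.~Montero, \emph{Fano threefolds as equivariant compactifications of the vector group}, Michigan Math. J. \textbf{69} (2020), 341--368.
\bibitem[Ka]{Ka} Sh.~Kaliman, \emph{Polynomials with general $\C^2$-fibers are variables}, Pacific J. Math. \textbf{203} (2002), 161--190.
\bibitem[KZ]{KZ} Sh.~Kaliman and M.~Zaidenberg, \emph{Affine modifications and affine hypersurfaces with a very transitive automorphism group}, Transform. Groups \textbf{4} (1999), 53--95.
\bibitem[KW]{KW} T.~Kambayashi and D.~Wright, \emph{Flat families of affine lines are affine-line bundles}, Illinois J. Math. \textbf{29} (1985), 672--681.
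\bibitem[Ki]{Ki} T.~Kishimoto, \emph{Compactifications of contractible affine 3-folds into smooth Fano 3-folds with $B_2=2$}, Math. Z. \textbf{251} (2005), 783--820.
\bibitem[Ma]{Ma} K.~Matsuki, \emph{Weyl groups and birational transformations among minimal models}, Mem. Amer. Math. Soc. \textbf{116} (1995), no.~557.
\bibitem[MS]{MS} M.~Miyanishi and T.~Sugie, \emph{Affine surfaces containing cylinderlike open sets}, J. Math. Kyoto Univ. \textbf{20} (1980), 11--42.
\bibitem[MM1]{MM1} S.~Mori and S.~Mukai, \emph{Classification of Fano 3-folds with $B_2\geq2$}, Manuscripta Math. \textbf{36} (1981), 147--162; Erratum, \textbf{110} (2003), 407.
\bibitem[MM2]{MM2} S.~Mori and S.~Mukai, \emph{On Fano 3-folds with $B_2\geq2$}, Adv. Stud. Pure Math. \textbf{1} (1983), 101--129.
\bibitem[Na1]{Na1} M.~Nagaoka, \emph{Fano compactifications of contractible affine 3-folds with trivial log canonical divisors}, Internat. J. Math. \textbf{29} (2018); arXiv:1708.02713.
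\bibitem[Na2]{Na2} M.~Nagaoka, \emph{Compactifications of affine homology 3-cells into blow-ups of the projective 3-space with trivial log canonical divisors}, arXiv:2005.10144.
\bibitem[Re]{Re} M.~Reid, \emph{Nonnormal del Pezzo surfaces}, Publ. Res. Inst. Math. Sci. \textbf{30} (1994), 695--727.
\bibitem[Su]{Su} M.~Suzuki, \emph{Propri\'et\'es topologiques des polyn\^omes de deux variables complexes, et automorphismes alg\'ebriques de l'espace $\C^2$}, J. Math. Soc. Japan \textbf{26} (1974), 241--257.
\end{thebibliography}

\end{document}
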